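# Sign of the chemical-step contribution and aspect-ratio dependence of the critical Casimir force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional Ising or Blume–Capel film between a homogeneous wall and a wall carrying chemical steps. Simulations indicate that, for a small aspect ratio $\rho$, the critical Casimir force is the mean of two homogeneous forces plus a negative term linear in $\rho$. We prove that the steps never increase the force, at any temperature, thickness and aspect ratio. Above the transition temperature of the film with free surfaces, we also prove that the expansion in $\rho$ terminates with the linear term, up to an explicit, exponentially small remainder. For $T\ge T_c$ the decay length of this remainder is at most proportional to the thickness, provided that the Casimir amplitudes of homogeneous films are finite. For the Ising model we derive the required finiteness from recent bulk estimates. As a consequence, at $T_c$ a step weakens the force at least as much opposite an adsorbing wall as opposite a neutral one.

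## 1. Introduction

Walls immersed in a nearly critical fluid interact through the fluctuations of the order parameter [1]. Exact results for this critical Casimir force mostly concern low dimensions, mean-field theory, and Gaussian or spherical models [2]. For the three-dimensional Ising universality class, quantitative information comes mainly from simulations.

Chemically structured substrates allow one to tune the force, as shown by experiments with colloids [3]. They have been treated within mean-field theory [4] and, in two dimensions, by conformal methods [5]. Parisen Toldin and Dietrich [6] simulated a film of size $L\times L_\parallel\times L_\parallel$, with a $(+)$ wall facing a wall that is half $(+)$ and half $(-)$. For the scaling function of the force they obtained

$$
\theta(\tau,\rho)=\tfrac12\left[\theta_{++}(\tau)+\theta_{+-}(\tau)\right]+\rho E(\tau)+O(\rho^2),\qquad \rho=L/L_\parallel, \tag{1}
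$$

where $\tau$ is the scaled temperature. They found $E(0)=-2.04(3)$, and $E(\tau)<0$ in the simulated range. Assuming a Taylor expansion, they showed that the quadratic term vanishes at $\tau=0$.

With Tröndle they extended this work to stripes [7] and to an opposing wall with open boundary conditions (b.c.) [8]. To our knowledge, Ref. [8] is the most complete treatment so far. There the remainder is only taken to be $o(\rho)$, and exponentially small corrections are anticipated for homogeneous walls. The function $E$ is determined numerically, apart from its low-temperature asymptote for open b.c.

Here we fix the sign of the step contribution for all $\tau$ and $\rho$, and we replace the remainder in eq. (1) by an exponential bound. Our tools are the replica transformation of Ellis and Monroe [9], the inequality of Ding, Song and Sun [10], and bulk estimates of Li, Mei and Xia [11]. Coarse graining and the use of ratio mixing (see, e.g., Ref. [12]) are standard. The main difficulty is to keep all constants independent of $L$, even at $T_c$.

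Sections 2 and 3 fix the setting. Section 4 determines the sign, section 5 bounds the lateral range of correlations, and section 6 derives the dependence on $\rho$. Section 7 collects the results and their limitations. Two auxiliary proofs are given in the appendices.

## 2. Finite-size scaling

We write $N\equiv L_\parallel$ and use periodic lateral b.c. Let $\Phi_\eta(L)=-\ln Z_\eta(L)$ be the free energy of $L$ fluctuating layers above a wall with the pattern $\eta$ of signs. The subscripts $\pm$ denote homogeneous lower walls, and "cs" denotes the pattern of two equal halves. The upper wall is either $(+)$ or open $(o)$, which we indicate by a superscript when necessary.

The force per area and per $k_BT$ is

$$
F_\eta(L)=f_{\rm bulk}-\frac{\Phi_\eta(L+1)-\Phi_\eta(L)}{N^2}.
$$

We measure the effect of the steps by

$$
W(L)=\tfrac12\left[\Phi_\eta+\Phi_{-\eta}-\Phi_+-\Phi_-\right],
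$$

so that

$$
\frac{F_\eta+F_{-\eta}}2-\frac{F_++F_-}2=-\frac{W(L+1)-W(L)}{N^2}. \tag{2}
$$

For the pattern cs, $-\eta$ is a translate of $\eta$, and hence $F_{-\eta}=F_\eta$.

Let $\varphi_\pm(L)=\lim_{N\to\infty}\Phi_\pm/N^2$. For a $(+)$ upper wall we set $\gamma(L)=\varphi_-(L)-\varphi_+(L)$. Uniformity in $L$ will follow from a single property of *homogeneous* films: there is an integer $A$ such that

$$
\gamma(L)\le A/L^2\qquad\text{for all }L\ge1\text{ at }T=T_c. \tag{3}
$$

This expresses the finiteness of the amplitude $\Delta_{+-}-\Delta_{++}$, whose Monte Carlo value for the improved Blume–Capel model is $3.208(5)$ [13]. For the Ising model we derive eq. (3) in Appendix B. For the Blume–Capel model it is a hypothesis.

The scaling function $\theta(\tau,\rho)$ is the limit of $L^3F_{\rm cs}$ at fixed $\rho$ and $\tau=(T/T_c-1)(L/\xi_0^+)^{1/\nu}$. We assume that this limit exists only when translating lattice results into statements about $\theta$ and $E$.

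## 3. Model and method

### 3.1. Model and known inequalities

On the simple cubic lattice we consider

$$
\mathcal H=-\beta\sum_{\langle ij\rangle}S_iS_j+D\sum_iS_i^2,\qquad S_i\in\{-1,0,1\},\quad D\le\ln2 .
$$

This range contains the Ising model ($D=-\infty$) and the values $D=0.641$ and $0.655$ used in Refs. [6, 8]. Wall spins act as fields on the adjacent layer, and an open wall corresponds to $S=0$.

Following Griffiths [14], we write $S_i=(\sigma_i+\sigma_i')/2$, with two Ising spins coupled by $(\ln2-D)/2\ge0$. The model is then an Ising ferromagnet. The Griffiths, FKG and GHS inequalities and the random-cluster representation therefore apply [15].

We also use Theorem 1.1 and Corollary 1.3 of Ref. [10]. In a finite Ising ferromagnet with arbitrary fields $h$ of either sign, and for any set $Y$ of sites,

$$
\langle\sigma_i\rangle_h^{Y=+}-\langle\sigma_i\rangle_h^{Y=-}\le2\langle\sigma_i\rangle_0^{Y=+}, \tag{4}
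$$

$$
\langle\sigma_i\sigma_j\rangle_h-\langle\sigma_i\rangle_h\langle\sigma_j\rangle_h\le\langle\sigma_i\sigma_j\rangle_0 . \tag{5}
$$

### 3.2. Effective coupling between two sets

Let $X$ and $Y$ be disjoint sets of sites with no bond between them. Let $Z(\xi,\zeta)$ be the partition function with the configurations $\xi$ on $X$ and $\zeta$ on $Y$. We write $Z^0$ for the same quantity with all fields removed, including those of other walls, and define

$$
I(X,Y)=\ln\left[Z^0(+,+)/Z^0(+,-)\right].
$$

If $X$ and $Y$ are merged into single spins $s_X$ and $s_Y$, then $\langle s_Xs_Y\rangle_0=\tanh(I/2)$. By the Griffiths inequality, $I$ grows when couplings are increased or when further sites are merged into $X$. It is additive for disconnected systems placed in parallel between $X$ and $Y$.

We claim that, for arbitrary fields and configurations,

$$
\left|\ln\frac{Z(\xi,\zeta)Z(\xi',\zeta')}{Z(\xi,\zeta')Z(\xi',\zeta)}\right|\le2I(X,Y). \tag{6}
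$$

To prove this, put $a(\xi)=\ln[Z(\xi,\zeta)/Z(\xi,\zeta')]$ and $b(\xi)=\ln[Z(\xi,+)/Z(\xi,-)]$. By the FKG inequality, $\ln[Z(\xi,\zeta_1)/Z(\xi,\zeta_2)]$ increases with $\xi$ whenever $\zeta_1\ge\zeta_2$. Hence both $b+a$ and $b-a$ are increasing, and

$$
2[a(\xi)-a(\xi')]=(b+a)\Big|_{\xi'}^{\xi}+(b-a)\Big|_{\xi}^{\xi'}\le2[b(+)-b(-)].
$$

The left side of eq. (6) is therefore largest for uniform configurations. For these it equals $4J$, where

$$
Z(s_X,s_Y)\propto\exp(Js_Xs_Y+ks_X+k's_Y).
$$

Now add a field $-k$ on $s_X$. Then $\langle s_X\rangle^{Y=\pm}=\pm\tanh J$, and eq. (4) gives $\tanh J\le\tanh(I/2)$. This proves eq. (6).

## 4. Sign of the chemical-steps contribution

Consider an Ising ferromagnet with three nonnegative field configurations $u,v,t$. Let $m_i(s,s')$ be the magnetization at site $i$ in the field $su+s'v+t$. In Appendix A we show that

$$
m_i(+,+)+m_i(-,-)\le m_i(+,-)+m_i(-,+). \tag{7}
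$$

We take $u$ and $v$ equal to $\beta$ on the sites above $\{\eta=+1\}$ and $\{\eta=-1\}$, respectively. The field $t$ contains the upper wall and any additional nonnegative field. Equation (7) then states that

$$
\partial W/\partial t_i\le0\qquad\text{for every site }i. \tag{8}
$$

For a $(+)$ upper wall, apply a field $h\ge0$ to the top layer of a film with $L+1$ layers. As $h\to\infty$ this layer freezes into a $(+)$ wall. Its own energy does not depend on $\eta$ and cancels in $W$. Equation (8) therefore gives $W^+(L)\le W^+(L+1)$.

For an open upper wall, spin-flip symmetry gives $W^o=I(\{\eta=+1\},\{\eta=-1\})$. By section 3.2 this grows when a layer is added.

Hence, for both upper walls and for every $\beta$, $L$, $N$ and $\eta$, eq. (2) yields

$$
\boxed{F_\eta+F_{-\eta}\le F_++F_-,\qquad\text{in particular}\quad F_{\rm cs}\le\tfrac12(F_++F_-).} \tag{9}
$$

The bound on $F_{\rm cs}$ applies equally to stripes of equal widths and to checkerboards. In the scaling limit it gives $E(\tau)\le0$ for every $\tau$ at which the linear step contribution exists.

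A $(+)$ upper wall arises from an open one by switching on a positive field. Thus eq. (8) also gives

$$
W^+(L)\le W^o(L). \tag{10}
$$

Finally, eq. (7) constrains the order parameter profiles. If $x$ is the lateral distance from a step and $z$ is the height, then at any temperature

$$
m_{\rm cs}(x,z)+m_{\rm cs}(-x,z)\ge m_+(z)+m_-(z). \tag{11}
$$

## 5. Lateral decay of correlations

### 5.1. A finite-size criterion

Consider a block of $n\times3n\times L$ sites. Let $I_L(n)$ be the effective coupling between two walls attached to its faces of size $3n\times L$, the other faces being free. We call an integer $\ell$ *admissible* if

$$
I_L(\ell)\le1/400,
$$

and we then set $\lambda=8\ell$. An admissible $\ell$ remains admissible for thinner films.

Such an $\ell$ exists whenever the film with two free surfaces has a finite susceptibility. This is what we mean by $T>T_c(L)$; the transition temperature $T_c(L)$ lies below $T_c$ and has been determined in Ref. [16]. To see this, let the two wall spins vary continuously over $[-1,1]$. Then $2I_L(n)$ is the integral of the mixed derivative of $\ln Z$, and eq. (5) gives

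$$
I_L(n)\le6\beta^2\,n\,c_n .
$$

Here $c_n$ is the two-point function of the free film, summed over one column of $L$ sites and over a vertical plane at distance $n-1$ from it. Finite susceptibility means $\sum_nc_n<\infty$, which implies $\liminf nc_n=0$.

For $T\ge T_c$ we can say more. Take a homogeneous film of *thickness $n$* and cut it into blocks of cross-section $3n\times L$. Monotonicity and additivity of $I$ give $I_L(n)\le3nL\,\gamma(n)$. Since $\gamma$ increases with $\beta$, eq. (3) yields $I_L(n)\le3AL/n$. Thus $\ell=1250AL$ is admissible, and we may take

$$
\lambda=\kappa L,\qquad\kappa=10^4A,\qquad\text{for all }T\ge T_c. \tag{12}
$$

### 5.2. Exponential decay

Let $\ell$ be admissible. Consider a piece of the film which is periodic in one lateral direction, with circumference $M$. In the other direction it is bounded by vertical slices $X$ and $Y$ at distance $n$. We show that

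$$
2I(X,Y)\le M\delta(n),\qquad\delta(n)\equiv\lambda^{-1}e^{-n/\lambda},\qquad3\ell<n\le M. \tag{13}
$$

**One ring.** A cell $Q$ consists of $\ell\times\ell$ columns. Let $Q^{(j)}$ be the square of $(2j+1)^2$ cells centred on $Q$. The exterior boundary $\partial$ of $Q^{(1)}$ has four sides.

Reversing these sides one at a time expresses $2I(Q,\partial)$ as a sum of four logarithms of the type in eq. (6). In each of them the other three sides act as fields. We apply eq. (6), and then merge into $Q$ everything except the $\ell\times3\ell$ rectangle along the reversed side. This bounds each term by $2I_L(\ell)$, so that

$$
I(Q,\partial)\le4I_L(\ell)\le1/100 .
$$

In the random-cluster representation, $e^{-I}$ is the probability that no open path joins the two sets, when they are wired together. We call $Q$ *crossed* if an open path leads from $Q$ out of $Q^{(1)}$. This event depends only on the bonds touching the ring $Q^{(1)}\setminus Q$. By comparison of boundary conditions, its probability is at most $1/100$, whatever the state of the other bonds.

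**Many rings.** Let $j\ge0$ be the largest integer with $(8j+3)\ell\le n-1$, so that $j\ge n/\lambda-11/8$. Choose a cell $Q_0$ such that $Q_0^{(4j+1)}$ lies strictly between $X$ and $Y$. Suppose that an open path leaves this square from $Q_0$, and stop it at its first exit.

For $0\le i<j$, let $Q_{i+1}$ be the cell entered after the last visit to $Q_i^{(3)}$. There are 32 choices at each step. All the cells $Q_0,\dots,Q_j$ are crossed, and their rings touch disjoint sets of bonds. The probability $q$ of such a path thus obeys

$$
q\le32^j\,100^{-j-1}\le e^{-j}/100\le0.04\,e^{-n/\lambda}.
$$

A band separating $X$ from $Y$ can be covered by $\lceil M/\ell\rceil\le4M/(3\ell)$ such cells $Q_0$. The FKG inequality gives $e^{-I(X,Y)}\ge(1-q)^{4M/(3\ell)}$. Since $q\le1/100$,

$$
2I(X,Y)\le\frac{8M}{3\ell}\cdot\frac{100}{99}\,q\le\frac M{8\ell}\,e^{-n/\lambda},
$$

which is eq. (13).

## 6. Casimir scaling function

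### 6.1. General results

Let $\mathsf K$ be a product of $n$ lateral transfer matrices, with arbitrary wall fields and $3\ell<n\le M$. For matrices $\mathsf P$ and $\mathsf Q$ with nonnegative entries,

$$
\operatorname{Tr}\mathsf{KPKQ}=\sum\mathsf K_{ab}\mathsf K_{cd}\,\mathsf P_{bc}\mathsf Q_{da},\qquad
\operatorname{Tr}\mathsf{KP}\;\operatorname{Tr}\mathsf{KQ}=\sum\mathsf K_{cb}\mathsf K_{ad}\,\mathsf P_{bc}\mathsf Q_{da}.
$$

Equations (6) and (13) compare these sums term by term:

$$
\left|\ln\operatorname{Tr}\mathsf{KPKQ}-\ln\operatorname{Tr}\mathsf{KP}-\ln\operatorname{Tr}\mathsf{KQ}\right|\le M\delta(n). \tag{14}
$$

Thus a torus can be split into two tori at an exponentially small cost in free energy.

Let the lower wall carry $2k$ alternating stripes parallel to the $y$ axis. Their widths are arbitrary, but at least $s\ge\lambda/2$. Let $p$ be the fraction of the area with the sign $+$.

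**The $y$ direction.** Here there is a single transfer matrix $\mathsf T$. With $\mathsf K=\mathsf T^N$, eq. (14) gives

$$
\left|\ln\operatorname{Tr}\mathsf T^{2n}-2\ln\operatorname{Tr}\mathsf T^n\right|\le N\delta(N)\qquad(n\ge N).
$$

We divide by $2n$ and sum over $n=N,2N,4N,\dots$. This yields

$$
|\Phi_\eta-N\Psi|\le N\delta(N), \tag{15}
$$

where $\Psi$ is the free energy per length of the system that is infinite along $y$.

**The $x$ direction.** Let $\mathsf T_\pm$ be the transfer matrices above the two types of wall. We label $\Psi$ by the product of these matrices which describes the pattern. Dividing eq. (14) by $M\to\infty$ gives, for $\mathsf K=\mathsf T_\pm^n$ and $n>3\ell$,

$$
|\Psi(\mathsf{KPKQ})-\Psi(\mathsf{KP})-\Psi(\mathsf{KQ})|\le\delta(n). \tag{16}
$$

The same doubling argument shows that $|\Psi(\mathsf T_\pm^n)-n\varphi_\pm|\le\delta(n)$. Now put

$$
\omega(a,b)=\Psi(\mathsf T_+^a\mathsf T_-^b)-a\varphi_+-b\varphi_- .
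$$

For $a'\ge2a$ we use eq. (16) with $\mathsf K=\mathsf T_+^a$, $\mathsf P=\mathsf T_+^{a'-2a}$ and $\mathsf Q=\mathsf T_-^b$. It gives

$$
|\omega(a',b)-\omega(a,b)|\le\delta(a)+\delta(a'-a),
$$

and the same holds for the second argument. Hence $\omega$ has a limit $2w(L)$ as $a,b\to\infty$, and

$$
|\omega(a,b)-2w|\le\delta(a)+\delta(b). \tag{17}
$$

This defines the line tension $w$ of a single step.

A general pattern is split into $k$ pairs of stripes by $k-1$ applications of eq. (16) with $\mathsf K=\mathsf T_+^s$. Adding the errors in eqs. (15)–(17), we obtain

$$
\boxed{\left|\Phi_\eta-N^2\left[p\varphi_++(1-p)\varphi_-\right]-2kNw\right|\le3k\,\frac N\lambda\,e^{-s/\lambda}.} \tag{18}
$$

For homogeneous walls the same steps give

$$
|\Phi_\pm-N^2\varphi_\pm|\le2(N/\lambda)\,e^{-N/\lambda}. \tag{19}
$$

These bounds hold for both upper walls and all $T>T_c(L)$. They depend on $T$ and $L$ only through $\lambda$.

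### 6.2. Chemical-steps contribution

From now on $T\ge T_c$, and we use eq. (3). By eq. (12), the choice $\lambda=2\kappa L$ serves for all thicknesses up to $2L$.

Let an overbar denote the force obtained from the free-energy difference between the thicknesses $L$ and $L'=(1+\epsilon)L$, with $0<\epsilon\le1$. For $\rho\le1/(2\kappa)$, eq. (18) with $k=1$ and $s=N/2$ gives

$$
\boxed{L^3\bar F_{\rm cs}=\tfrac12L^3(\bar F_++\bar F_-)\Big|_{N=\infty}+\rho\bar E+\mathcal R,\qquad|\mathcal R|\le\frac{3\rho}{\kappa\epsilon}\,e^{-1/(4\kappa\rho)}.} \tag{20}
$$

The coefficient of the linear term is

$$
\bar E=-2L^2\,\frac{w(L')-w(L)}{L'-L}\le0 .
$$

Its sign follows from section 4, because $w=\lim_{N\to\infty}W/(2N)$.

Next we bound the dependence of $w$ on $L$. For either upper wall and any $L'\ge L$, $Z_\eta(L')$ is a sum over the configurations of layer $L+1$ of partition functions of thickness $L$. The weights in this sum are nonnegative and independent of $\eta$. Applying eq. (6) to the lower wall and layer $L+1$ therefore gives

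$$
|W^{+,o}(L')-W^+(L)|\le2\left[\Phi^+_-(L)-\Phi^+_+(L)\right].
$$

Choose $L\le L'\le2L$ and $N=\lambda=2\kappa L$. By eqs. (18) and (19), $|W-2Nw|\le5$. By eqs. (3) and (19), the square bracket is at most $4\kappa^2A+4$. Hence

$$
|w^{+,o}(L')-w^+(L)|\le C_0/L,\qquad C_0=(8\kappa^2A+18)/(4\kappa).
$$

Summing over $L,2L,4L,\dots$ shows that both line tensions converge to the same finite limit $w_\infty$. Together with their monotonicity and eq. (10), this yields

$$
\boxed{0\le w_\infty-w^o(L)\le w_\infty-w^+(L)\le2C_0/L.} \tag{21}
$$

### 6.3. Scaling limit

Assume that $L^3F_{\rm cs}$ converges locally uniformly to $\theta$. Assume also that $\theta$ is Lipschitz continuous for bounded $\tau$ and small $\rho$, which is weaker than the smoothness assumed in Ref. [6].

For $L\to\infty$ at fixed $\epsilon$ and $\tau\ge0$, the left side of eq. (20) tends to

$$
\frac1\epsilon\int_1^{1+\epsilon}y^{-3}\,\theta(\tau y^{1/\nu},\rho y)\,dy=\theta(\tau,\rho)+O(\epsilon).
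$$

The two coefficients on the right side remain bounded, as one sees by evaluating eq. (20) at two values of $\rho$. They therefore converge along a subsequence.

Now choose $\epsilon=e^{-1/(8\kappa\rho_0)}$. Then $\theta$ lies within $O(\epsilon)$ of an affine function of $\rho$ on $(0,\rho_0]$. Repeat this with $\rho_0$ replaced by $2^{-j}\rho_0$. Successive affine functions differ at $\rho_0$ by $O(2^j\epsilon^{2^j})$, and these differences sum to $O(\epsilon)$. Their limit is the tangent to $\theta$ at $\rho=0$. Therefore

$$
\theta(\tau,\rho)=\theta(\tau,0)+\rho E(\tau)+O\!\left(e^{-1/(8\kappa\rho)}\right),\qquad\tau\ge0. \tag{22}
$$

At $T_c$, the terms linear in $\rho$ for $\epsilon=1$ give $L[w(2L)-w(L)]\to-E(0)/4$. Hence $L[w_\infty-w(L)]\to-E(0)/2$, and eq. (21) becomes

$$
E^+(0)\le E^o(0)\le0. \tag{23}
$$

## 7. Summary and conclusions

For films with a chemically structured wall we have obtained the following results.

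- Chemical steps never raise the force above the mean of the homogeneous forces (eq. (9)). This holds at every temperature and aspect ratio, and for arbitrary patterns when averaged with their negatives. It explains the sign of $E(\tau)$ found in Ref. [6]. Equation (11) is its counterpart for the order parameter.
- For $T>T_c(L)$, the free energy of a striped film consists of an area term, a line term and an exponentially small remainder (eq. (18)). This proves the decomposition for wide stripes used in Refs. [7, 8]. Neither this result nor the previous one requires a scaling hypothesis.
- For $T\ge T_c$ the decay length is at most proportional to $L$ (eqs. (12) and (20)), and the line tension converges at least as fast as $1/L$ (eq. (21)). For the Ising model this rests on the bulk results of the preprint [11] quoted in Appendix B. For the Blume–Capel model it is conditional on eq. (3).
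- Under the scaling assumptions of section 6.3, *all* terms $\rho^n$ with $n\ge2$ are absent for *all* $\tau\ge0$ (eq. (22)). Previously this was known for $n=2$ at $\tau=0$. In addition, the two universal step amplitudes are ordered (eq. (23)).

The constant $\kappa$ is far from optimal, so our error bounds are not numerically useful at the aspect ratios of the simulations. We have not proved that $E$ is strictly negative in the scaling limit, nor computed its value. For $T_c(L)<T<T_c$, eq. (22) requires in addition an admissible $\ell=O(L)$, which finite-size scaling predicts but we have not proved. Below $T_c(L)$ we have established only the inequalities of section 4.

## Appendix A. Four-replica inequality

We apply the transformation of Ref. [9] to four replicas $\sigma^1,\dots,\sigma^4$ in *different* fields, namely

$$
u+v+t,\qquad u-v-t,\qquad -u+v-t,\qquad -u-v+t.
$$

At each site we introduce

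$$
\begin{aligned}
a&=-\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&b&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\
c&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&d&=\tfrac12(\sigma^1-\sigma^2-\sigma^3+\sigma^4).
\end{aligned}
$$

The transformation is orthogonal, so the joint Boltzmann weight is

$$
\exp\Big[\sum_{\langle ij\rangle}J_{ij}(a_ia_j+b_ib_j+c_ic_j+d_id_j)+2\sum_i(u_ib_i+v_ic_i+t_id_i)\Big].
$$

Its power series has nonnegative coefficients.

Of the sixteen values of $(a,b,c,d)$, eight have one entry $\pm2$ and three zeros. The other eight have entries $\pm1$ with $abcd=1$. This set is invariant under reversing any two entries. The single-site sum of a monomial therefore vanishes unless its four exponents have the same parity, and in that case it is nonnegative because $abcd\ge0$.

Hence $\langle a_i\rangle\ge0$. By spin-flip symmetry, the four replicas have the magnetizations $m_i(+,+)$, $-m_i(-,+)$, $-m_i(+,-)$ and $m_i(-,-)$. This gives eq. (7).

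## Appendix B. The homogeneous Ising film at $T_c$

Here we prove eq. (3) for the Ising model. The idea of separating two pinned sets by cancelling the bias between them, and of cutting bonds at fixed spin means, is taken from Ref. [11]. We use it to pass from their one-sided estimate to a bound on $I$. We claim no priority for this bulk bound.

### B.1. Bulk input

Let $\mu_0$ be the critical state on $\mathbb Z^3$, with $G(x)=\mu_0(\sigma_0\sigma_x)$ and $g(r)=G(re_1)$. Let $\mu_r^+$ be the measure in $\Lambda_r=[-r,r]^3$ with plus b.c., and put $\pi(r)=\mu_r^+(\sigma_0)$. Below, $c$ and $C$ denote absolute positive constants.

We use the bubble bound

$$
\sum_{x\in\Lambda_r}G(x)^2\le Cr^3g(r)^2 .
$$

It is stated as (UB) in Ref. [11], where its proof is attributed to Huang, with a further reference to Chang, Liu, Ma and Xu. Given this bound, Propositions 1.3 and 3.1 of Ref. [11] yield

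$$
c\sqrt{g(r)}\le\pi(r)\le C\sqrt{g(r)},\qquad\mu_{4r}^+(\mathcal E)\le C\mu_0(\mathcal E) \tag{B1}
$$

for every spin event $\mathcal E$ in $\Lambda_r$.

Two classical facts are recalled in eqs. (2.1) and (3.1) of Ref. [11]. First, $g$ is nonincreasing and $g(\|x\|_1)\le G(x)\le g(\|x\|_\infty)$. Second, $\chi_r=\sum_{\Lambda_r}G$ obeys $\chi_R/R^2\le C\chi_r/r^2$ for $r\le R$ [17]. Together they give

$$
c\,(r/R)^{3/2}\le g(R)/g(r)\le C\,r/R\qquad(r\le R). \tag{B2}
$$

The lower bound follows from $cr^3g(r)^2\le\sum_{\Lambda_R}G^2\le CR^3g(R)^2$. The upper bound follows from $cR^3g(R)\le\chi_R$ and $\chi_r\le Cr^3g(r)$, the latter by the Cauchy–Schwarz inequality and the bubble bound.

### B.2. Separation by a small change of measure

Let $P$ be a finite zero-field Ising ferromagnet. Suppose that a set $\Sigma$ of sites separates two spins $s_X$ and $s_Y$. Let $\mu$ be $P$ conditioned on $s_X=s_Y=+1$. We show that

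$$
I(X,Y)\le\ln3 \tag{B3}
$$

whenever there is a probability measure $\mu'\le\frac32\mu$ whose means $m_x=\mu'(\sigma_x)$ are nonpositive on $\Sigma$.

Consider the bonds with exactly one end in $\{m>0\}$. On these bonds $m_xm_y\le0$, and removing them disconnects $X$ from $Y$. Multiply their couplings by $\alpha\in[0,1]$ to obtain a measure $P_\alpha$, and set

$$
\Gamma_\alpha(m)=\sup_h\left[h\cdot m-\ln P_\alpha(e^{h\cdot\sigma})\right].
$$

This is the smallest relative entropy, with respect to $P_\alpha$, of a measure with the means $m$.

If all $|m_x|<1$, the supremum is attained at a unique $h$. Equation (5) then gives

$$
\partial_\alpha\Gamma_\alpha=\sum_{\rm cut}J_{xy}\left[\langle\sigma_x\sigma_y\rangle_{\alpha,0}-\langle\sigma_x\sigma_y\rangle_{\alpha,h}\right]\ge-\sum_{\rm cut}J_{xy}m_xm_y\ge0 .
$$

Applying this to $(1-\epsilon)m$ and letting $\epsilon\to0$, we find $\Gamma_1(m)\ge\Gamma_0(m)$ in general.

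Since $m_X=m_Y=1$ and $P_0(s_X=s_Y=+1)=1/4$, we have $\Gamma_0(m)\ge\ln4$. On the other hand, the trial measure $\mu'$ gives

$$
\Gamma_1(m)\le\ln\frac32+\ln\frac4{1+\tanh(I/2)} .
$$

Thus $\tanh(I/2)\le1/2$, which is eq. (B3).

### B.3. Construction of the trial measure

Fix $r\ge1$ and a large even integer $K\ge10$. Put $r_k=K^kr$ and $R=r_{K+1}$. We take $X=\Lambda_r$ and $Y=\Lambda_R^c$, and consider the separators

$$
\Sigma_k=\{x:\|x\|_\infty=2r_k\},\qquad 1\le k\le K.
$$

For a site $x$, let $U_{x,k}$ be the conditional mean of $\sigma_x/\pi(r_k)$, given the spins outside $x+\Lambda_{r_k}$. By the FKG inequality, $|U_{x,k}|\le1$.

Choose $x_k\in\Sigma_k$ so as to maximize $\mu_0(\sigma_x\,|\,X=+)$, and put $U_k=U_{x_k,k}$. The boxes belonging to different $k$ are separated from each other. For $j<k$, eqs. (B1) and (B2) therefore give

$$
\mu_0(U_jU_k)=\frac{G(x_j-x_k)}{\pi(r_j)\pi(r_k)}\le C\sqrt{\frac{g(r_k)}{g(r_j)}}\le CK^{-(k-j)/2}.
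$$

Hence $\mu_0[(\sum_kU_k)^2]\le CK$.

All the $U_k$ depend only on spins outside $\Lambda_{4r}$. On these spins, the density of $\mu_0(\,\cdot\,|\,X=+)$ with respect to $\mu_0$ is at most $\mu^+_{4r}(X=+)/\mu_0(X=+)\le C$, by the FKG inequality and eq. (B1). Therefore

$$
\sum_{k=1}^K\frac{\mu_0(\sigma_{x_k}\,|\,X=+)}{\pi(r_k)}\le C\sqrt K .
$$

We fix a value of $k$ whose term is at most $C/\sqrt K$.

Let $\mu$ be the measure with both $X$ and $Y$ fixed to $+$. By the GHS inequality the magnetization is subadditive in nonnegative fields. For $x\in\Sigma_k$ this gives

$$
\mu(\sigma_x)\le\mu_0(\sigma_x\,|\,X=+)+\pi(Kr_k/2)\le C\pi(r_k)/\sqrt K .
$$

Now put $z=4r_ke_1$ and $U=U_{z,k}$. The box around $z$ avoids $X$, $Y$ and $\Sigma_k$. For $x\in\Sigma_k$, the Griffiths inequality and eqs. (B1) and (B2) give

$$
\mu(\sigma_xU)=\frac{\mu(\sigma_x\sigma_z)}{\pi(r_k)}\ge\frac{g(10r_k)}{\pi(r_k)}\ge c\,\pi(r_k).
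$$

Consider the probability measure $\mu'\propto(1-U/5)\mu$. For a sufficiently large $K$, independent of $r$, its means on $\Sigma_k$ are nonpositive. Moreover $\mu'\le\frac32\mu$, because $|U|\le1$. Equation (B3) thus gives

$$
I(\Lambda_r,\Lambda_{Br}^c)\le\ln3\qquad\text{for all }r\ge1,\qquad B=K^{K+1}.
$$

### B.4. Application to the film

For $L>2B$, set $r=\lfloor(L-1)/(2B)\rfloor$. Cover a middle layer of the film by $\lceil N/(2r+1)\rceil^2$ translates of $\Lambda_r$. The corresponding translates of $\Lambda_{Br}$ fit between the walls.

In the random-cluster measure with wired walls, each small cube is disconnected from the exterior of its large cube with probability at least $1/3$. If this happens for all the cubes, no open path joins the two walls. The FKG inequality therefore gives

$$
\gamma(L)\le\frac{\ln3}{(2r+1)^2}\le\frac{4B^2\ln3}{L^2}.
$$

For $L\le2B$ we use the trivial bound $\gamma\le2\beta_c$. This proves eq. (3).
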